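\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generically sharply transitive actions]
{Generically sharply transitive actions of simple algebraic groups}
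\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G15, 14L30, 20B22}

\keywords{Algebraic group, generically transitive action, dense double
coset, parabolic subgroup}

\begin{abstract}
For every $n \ge 2$ we find all simple algebraic groups, over an
algebraically closed field of arbitrary characteristic, that have a
generically sharply $n$-transitive action. They are the groups $\PGL_N$
such that either $N \equiv -1 \pmod n$, or $N \equiv 1 \pmod n$ and
$N \ge n^2 - 3n + 1$. For simple groups, this settles the existence
part of a problem of Borovik and Cherlin.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_intro}

Let $G$ be a connected linear algebraic group acting on an irreducible
variety~$X$. The action is called \textit{generically $n$-transitive}
if $G$ has a dense orbit in~$X^n$. It is called \textit{generically
sharply $n$-transitive} if, in addition, the points of this orbit have
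trivial stabilizers. In the latter case $\dim G = n \dim X$. The basic
example is the action of $\PGL_N$ on $\PP^{N-1}$, which is generically
sharply $(N+1)$-transitive.

Algebraic actions that are multiply transitive in the ordinary sense
are rare; they were classified by Knop~\cite{Kn}. Generically multiply
transitive actions are much more common. In characteristic zero,
Popov~\cite{Po} found for each simple group $G$ the largest $n$ such
that $G$ has a nontrivial generically $n$-transitive action. He also
determined when $G$ has a dense orbit in $(G/P)^n$ for a maximal
parabolic subgroup~$P$. The remaining parabolic subgroups outside
type~$\mathsf A$ were treated in~\cite{De}, and products of
Grassmannians were studied in~\cite{CHZ}.

In their work on permutation groups of finite Morley rank, Borovik and
Cherlin~\cite{BC} posed the problem of finding the generically sharply
$n$-transitive actions, $n \ge 2$, of algebraic groups over
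algebraically closed fields. Such actions appear in extremal cases of
that theory; see~\cite{AW} and~\cite{BB}. The results on flag varieties
quoted above do not tell which simple groups have such an action, even
in characteristic zero, since the stabilizer of a point of~$X$ need not
be parabolic.

In this paper we determine, in every characteristic, all pairs $(G,n)$
such that $G$ is a simple group having a generically sharply
$n$-transitive action. No assumption such as primitivity or
separability is made on the action. It turns out that only groups of
type~$\mathsf A$ occur, and for them the answer is given by a
congruence and a quadratic inequality. The main results are
Theorem~\ref{thm_main} and Proposition~\ref{prop_actions}, which
exhibits an action for each admissible pair (see
\S\,\ref{sect_result}).

\begin{remark}
The problem of Borovik and Cherlin is wider than what we solve. We do
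not treat non-simple groups, and for an admissible pair $(G,n)$ we do
not list all the actions. There may be infinitely many of them; see
Example~\ref{ex_infinite}.
\end{remark}

Several ideas used below come from earlier work. It is a standard
device in this subject to realize permutations of a generic $n$-tuple
by elements of~$G$ (see \cite{AW},~\cite{BB}). Closed double cosets
were used to rule out dense ones by Brundan~\cite{Br}. In
characteristic zero, Lemmas~\ref{lemma_cross} and~\ref{lemma_triples}
are contained in \cite{Po} and~\cite{De}. The construction in the proof
of Proposition~\ref{prop_actions} is an instance of the reflection
functors of~\cite{BGP}.

The plan of the paper is the following. Notation is fixed in
\S\,\ref{sect_notation}. In \S\,\ref{sect_prelim} we restate the
problem in terms of subgroups and attach an element of finite order to
each action. The main results, together with examples, are stated in
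\S\,\ref{sect_result}. In \S\,\ref{sect_further} we prepare the facts
about subgroups of reductive groups on which the proofs rely. The main
results are proved in \S\,\ref{sect_proof}.

\section{Notation and conventions} \label{sect_notation}

The ground field $\kk$ is algebraically closed of characteristic
$p \ge 0$. Varieties and algebraic groups are identified with their
sets of $\kk$-points. Subgroups are closed. Stabilizers, centralizers,
centers and kernels carry the reduced structure. An \textit{isogeny} is
a surjective homomorphism of connected groups with finite kernel; it
may be inseparable.

A connected semisimple group is \textit{almost simple} if its root
system is irreducible. It is \textit{simple} if, moreover, its center
is trivial. A simple group of type $\mathsf A_{N-1}$ has a bijective
isogeny onto~$\PGL_N$. We list the types without repetition of
type~$\mathsf A$: we assume $l \ge 2$ for $\mathsf B_l$ and
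$\mathsf C_l$, and $l \ge 4$ for~$\mathsf D_l$.

We use the following symbols:

$H^0$ is the identity component of a group~$H$;

$[H,H]$ is the derived subgroup of~$H$;

$R_u(H)$ is the unipotent radical of~$H$;

$Z_H(S)$ and $N_H(S)$ are the centralizer and the normalizer of $S$
in~$H$;

$\codim_P H = \dim P - \dim H$ for a subgroup $H \subset P$;

$U_\alpha$ is the root subgroup of a reductive group for a
root~$\alpha$;

$Y^S$ is the set of points of~$Y$ fixed by~$S$;

$A^\perp \subset V^*$ is the annihilator of a subspace $A \subset V$
(if $V$ carries a bilinear form, it is the orthogonal complement).

Recall that the Weyl group of an almost simple group contains $-1$
except in the types $\mathsf A_l$ with $l \ge 2$, $\mathsf D_l$ with
$l$ odd, and~$\mathsf E_6$.

For groups of types $\mathsf B_l$, $\mathsf C_l$, $\mathsf D_l$ we use
the model $\SO(V)$ or $\Sp(V)$. Here $V$ carries a nondegenerate
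bilinear form~$b$, which is either the polar form of a quadratic
form~$Q$ or a symplectic form. For $p = 2$ the types $\mathsf B_l$ and
$\mathsf C_l$ are isogenous, and we use the model $\Sp(V)$ for both. A
subspace is \textit{isotropic} if $Q$ (resp.~$b$) vanishes on it. We
write $P(a_1, \ldots, a_r)$ for the stabilizer of a flag of isotropic
subspaces of dimensions $a_1 < \ldots < a_r$. Every parabolic subgroup
has this form. In type $\mathsf D_l$, the stabilizer of an isotropic
subspace of dimension $l-1$ preserves both maximal isotropic subspaces
containing it.

\section{Preliminaries on generically transitive actions}
\label{sect_prelim}

Throughout this section $G$ is a connected group and $n \ge 2$.

\begin{definition}
A subgroup $H \subset G$ is \textit{$n$-dense} if $G$ has a dense orbit
in $(G/H)^n$. It is \textit{$n$-tight} if, in addition,
$n \cdot \codim_G H = \dim G$.
\end{definition}

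If $H$ is $n$-tight, then the points of the dense orbit have finite
stabilizers. Suppose that $G$ acts generically sharply $n$-transitively
on~$X$, and let $H$ be the stabilizer of a point of the dense orbit
in~$X$. Then $G/H$ maps bijectively onto this orbit, and so $H$ is
$n$-tight.

\begin{lemma} \label{lemma_basic}
Let $H \subset G$ be a subgroup.

\textup{(a)} If $H$ is $n$-dense, then every subgroup containing $H$ is
$m$-dense for all $2 \le m \le n$.

\textup{(b)} The properties of being $n$-dense and $n$-tight are
unaffected when $H$ is replaced by~$H^0$, or by its image or preimage
under an isogeny.

\textup{(c)} Suppose that $H$ is $n$-dense and lies in a connected
subgroup~$P$. Let $K$ be the stabilizer of a point $z$ of the dense
orbit in $(G/P)^n$. Then $K^0$ has a dense orbit in the fiber of the
map $(G/H)^n \to (G/P)^n$ over~$z$.
\end{lemma}

\begin{proof}
Part~(a) is clear. In part~(b), the corresponding varieties $(G/H)^n$
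are irreducible and are related by equivariant surjective morphisms
with finite fibers. Such morphisms preserve the dimensions of orbits.
In part~(c), the fiber is irreducible, and the open orbit meets it in a
nonempty open subset which is a single $K$-orbit.
\end{proof}

The triviality of the stabilizer, as opposed to its finiteness, will be
used only through the next lemma.

\begin{lemma} \label{lemma_cycle}
Suppose that $G$ has a generically sharply $n$-transitive action. Then
there is an element $c \in G$ with $c^n = e$ and
$\dim Z_G(c) = \frac1n \dim G$.
\end{lemma}

\begin{proof}
Let $\Omega \subset X^n$ be the dense orbit, and choose
$x = (x_1, \ldots, x_n) \in \Omega$. The set $\Omega$ is open and
stable under permutations of the factors. Hence there is $c \in G$ with
$cx_i = x_{i+1}$ for all $i$ modulo~$n$. As $c^n$ fixes~$x$, we have
$c^n = e$. Put
\[
D = \{(y, cy, \ldots, c^{n-1}y) \mid y \in X\} \simeq X.
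\]
For $g \in G$, the condition $gx \in D$ means that $gcx_i = cgx_i$ for
all~$i$. Since $x$ has trivial stabilizer, this is equivalent to
$gc = cg$. So the morphism $g \mapsto gx$ maps $Z_G(c)$ bijectively
onto the nonempty open subset $D \cap \Omega$ of~$D$. Therefore
$\dim Z_G(c) = \dim X = \frac1n \dim G$.
\end{proof}

\section{Formulation of the main results} \label{sect_result}

\begin{theorem} \label{thm_main}
Let $G$ be a simple algebraic group and $n \ge 2$. Then $G$ has a
generically sharply $n$-transitive action if and only if $G$ is of type
$\mathsf A_{N-1}$ and one of the following conditions holds:

\textup{(1)} $N \equiv -1 \pmod n$;

\textup{(2)} $N \equiv 1 \pmod n$ and $N \ge n^2 - 3n + 1$.
\end{theorem}

\begin{corollary}
For $n = 2$ and for $n = 4$, the simple groups having a generically
sharply $n$-transitive action are those of type $\mathsf A_{N-1}$ with
$N$ odd. For $n = 3$, they are those of type $\mathsf A_{N-1}$ with $N$
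not divisible by~$3$.
\end{corollary}

\begin{remark}
We prove the `only if' part of Theorem~\ref{thm_main} for all almost
simple groups. Outside the types $\mathsf A$ and $\mathsf E_6$ we even
exclude dense orbits in $X^n$ with finite stabilizers.
\end{remark}

The `if' part is a consequence of the following proposition, because an
action of $\PGL_N$ can be pulled back along a bijective isogeny.

\begin{proposition} \label{prop_actions}
Let $V$ be a vector space of dimension $N \ge 2$. In each of the two
cases below, $\PGL(V)$ acts on $X$ generically sharply
$n$-transitively.

Case~\textup{1}. $N = nq - 1$ and $X = \PP(V)^q$.

Case~\textup{2}. $N = nq + 1$, the number $r = q - n + 3$ is
nonnegative, and $X$ is the variety of tuples $(F; y_1, \ldots, y_r)$,
where $F \subset V$ is a subspace of dimension $q+1$ and
$y_1, \ldots, y_r$ are lines in~$F$.
\end{proposition}

For $N = nq+1$ the inequality $r \ge 0$ is equivalent to
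$N \ge n^2 - 3n + 1$.

\begin{example}
For $G = \PGL_{11}$ the possible values of $n$ are $2, 3, 4, 5, 6, 12$.
The value $n = 5$ is realized on the Grassmannian of three-dimensional
subspaces. The value $n = 10$ satisfies the congruence in~(2) but not
the inequality. For $G = \PGL_6$ the only possible value is $n = 7$.
\end{example}

\begin{example}
The group $\PGL_{16}$ acts generically sharply $5$-transitively on the
variety of pairs consisting of a four-dimensional subspace and a line
in it. This variety has dimension $51 = 255/5$.
\end{example}

\begin{example} \label{ex_infinite}
Let $G = \PGL_5$, and let $B = TU$ be a Borel subgroup with maximal
torus~$T$ and unipotent radical~$U$. The fundamental coweights
$\varpi_1, \ldots, \varpi_4$ form a basis of the cocharacter lattice
of~$T$. For $m \in \mathbb Z$, let $S_m \subset T$ be the subtorus
generated by $\varpi_1 + m\varpi_3$ and~$\varpi_2$, and put
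$H_m = S_mU$. The longest element $w_0$ of the Weyl group takes $S_m$
to the subtorus generated by $\varpi_4 + m\varpi_2$ and~$\varpi_3$.
These four cocharacters again form a basis, so
$H_m \cap w_0H_mw_0^{-1} = \{e\}$. Since $\dim G/H_m = 12$, the action
of $G$ on $G/H_m$ is generically sharply $2$-transitive. The subgroups
$H_m$ are distinct and all have normalizer~$B$, so they are pairwise
non-conjugate.
\end{example}

\section{Further results on subgroups of reductive groups}
\label{sect_further}

We begin with three known facts.

\begin{theorem}[{\rm \cite{BT}}] \label{thm_BT}
A connected non-reductive subgroup of a connected reductive group is
contained in a proper parabolic subgroup.
\end{theorem}

In particular, if $P$ is minimal among the parabolic subgroups
containing a connected subgroup~$H$, then the image of $H$ in
$P/R_u(P)$ is reductive.

Let $S$ be a torus in a connected group~$H$, and let $\chi$ be a
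nontrivial character of~$S$. Choose a cocharacter $\lambda$ of $S$ with
$\langle \chi, \lambda \rangle > 0$. Let $H_{(\chi)}$ be the set of
elements $g \in H$ that centralize $(\Ker \chi)^0$ and satisfy
$\lim_{t \to 0} \lambda(t)g\lambda(t)^{-1} = e$. Clearly,
$H_{(\chi)} = H \cap P_{(\chi)}$ for every connected group
$P \supset H$.

\begin{proposition}[{\rm see \cite[\S\S\,2.1, 2.3]{CGP}}]
\label{prop_weights}
The set $H_{(\chi)}$ is a connected unipotent subgroup normalized
by~$S$. Its Lie algebra is the sum of those weight spaces of $S$ in the
Lie algebra of~$H$ whose weights are positive rational multiples
of~$\chi$. Consequently, $H$ is generated by $Z_H(S)$ and all the
subgroups~$H_{(\chi)}$.
\end{proposition}

\begin{proposition} \label{prop_E6}
In the adjoint group of type $\mathsf E_6$, no element of order~$2$ has
a centralizer of dimension~$39$, and no element of order~$3$ has a
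centralizer of dimension~$26$.
\end{proposition}

\begin{proof}
Semisimple elements of a given order are listed by their Kac
coordinates (see~\cite{Se}). For order~$2$, the connected centralizers
have types $\mathsf A_5\mathsf A_1$ and $\mathsf D_5T_1$, where $T_i$
stands for a torus of dimension~$i$. Their dimensions are $38$
and~$46$. For order~$3$, the types are $\mathsf A_2^3$,
$\mathsf A_4\mathsf A_1T_1$, $\mathsf D_4T_2$, $\mathsf A_5T_1$,
$\mathsf D_5T_1$, of dimensions $24$, $28$, $30$, $36$,~$46$.

Unipotent elements are listed for all $p$ in \cite[Table~22.1.3]{LS}.
All their centralizers have even dimension. Dimension~$26$ occurs only
for the class of regular unipotent elements of a Levi subgroup of
type~$\mathsf A_3$, and for $p = 3$ these elements have order~$9$.
\end{proof}

We now study $2$-dense subgroups.

\begin{lemma} \label{lemma_reductive}
Let $R \subset L$ be connected reductive groups, and let $S \subset T$
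be maximal tori of $R$ and~$L$. Let $\theta$ be an automorphism of~$L$
which is either the identity or acts on $T$ by inversion. If $R$ has a
dense orbit in $Y = L/\theta(R)$, then $R = L$.
\end{lemma}

\begin{proof}
The variety $Y$ is affine (see~\cite{Ri}). Since the reductive group
$R$ has a dense orbit in it, there is exactly one closed $R$-orbit.

Let $B_R \supset S$ be a Borel subgroup of~$R$, and let $y \in Y^S$.
Then $B_Ry$ is an orbit of a unipotent group in an affine variety, so
it is closed. As $R/B_R$ is complete, $Ry$ is closed as well. The base
point $y_0$ lies in $Y^S$, because $\theta(S) = S$. Hence
$Y^S \subset Ry_0$. Maximal tori of the stabilizer of $y_0$ in $R$ are
conjugate, so $Y^S = N_R(S)y_0$, and this set is finite.

The connected group $T$ preserves~$Y^S$ and therefore fixes~$y_0$. So
$T \subset \theta(R)$, which gives $S = T$. Now $R$ is generated by $T$
and the subgroups $U_\alpha$, where $\alpha$ runs over a symmetric set
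of roots of~$L$. It follows that $\theta(R) = R$. Thus
$Y^T = \{y_0\}$, whence $N_L(T) \subset R$. So every reflection in the
Weyl group of $L$ lies in the Weyl group of~$R$, and hence is the
reflection in a root of~$R$. Therefore $R$ and $L$ have the same roots,
and $R = L$.
\end{proof}

Lemma~\ref{lemma_reductive} with $\theta = \mathrm{id}$ and
Theorem~\ref{thm_BT} yield the following.

\begin{corollary} \label{crl_parabolic}
A proper connected $2$-dense subgroup of a connected reductive group is
not reductive. In particular, it lies in a proper parabolic subgroup.
\end{corollary}

\begin{proposition} \label{prop_minus_one}
Let $G$ be a connected semisimple group whose Weyl group contains~$-1$.
Then every connected $2$-dense subgroup $H \subset G$ is parabolic.
\end{proposition}

\begin{proof}
Let $P$ be minimal among the parabolic subgroups containing~$H$. Choose
a maximal torus $S$ of~$H$ and a maximal torus $T \supset S$ of~$P$.
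Write $P = LU$, where $U = R_u(P)$ and $L \supset T$ is a Levi
subgroup. The image $R$ of $H$ in $L$ is reductive, with maximal
torus~$S$.

Let $\theta$ be conjugation by an element of $N_G(T)$
representing~$-1$. Then $\theta(L) = L$, and $U^- = \theta(U)$ is the
unipotent radical of the opposite parabolic subgroup. As $H$ is
$2$-dense, the group $\theta(H) \times H$, acting by left and right
multiplication, has a dense orbit in the open subset
$U^-LU \simeq U^- \times L \times U$ of~$G$. Projecting to~$L$, we see
that $\theta(R) \times R$ has a dense orbit in~$L$. By
Lemma~\ref{lemma_reductive}, $R = L$. Hence $T \subset H$, and so $H$
is generated by $T$ and root subgroups. It follows that $H = LU'$ with
$U' = H \cap U$.

Assume that $U' \ne U$. Consider the filtration
$U = U_1 \supset U_2 \supset \ldots$ in which $U_i$ is generated by the
root subgroups of level at least~$i$. Here the level of a root is the
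sum of its coefficients at the simple roots not belonging to~$L$. The
quotient $U_i/U_{i+1}$ is central in $U/U_{i+1}$. It is an $L$-module
on which a central one-dimensional torus of $L$ acts by nontrivial
scalars, so its closed $L$-stable subgroups are submodules. Choose $i$
such that $U'U_i = U$ and $U'U_{i+1} \ne U$. Then $U'U_{i+1}$ is normal
in~$U$, and $U/U'U_{i+1}$ is a nonzero quotient module of
$U_i/U_{i+1}$. Passing to an irreducible quotient~$M$, we get a
surjective $L$-equivariant homomorphism $\varphi \colon U \to M$ that
is trivial on~$U'$.

Twisting $M$ by $\theta$ changes the signs of all weights, so the
twisted module is isomorphic to~$M^*$. Thus $\varphi \circ \theta^{-1}$
gives a surjective $L$-equivariant homomorphism
$\varphi^- \colon U^- \to M^*$ that is trivial on~$\theta(U')$. The
function
\[
u^-gu \longmapsto \langle \varphi^-(u^-),\, g\varphi(u) \rangle
\qquad (u^- \in U^-,\ g \in L,\ u \in U)
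\]
is nonconstant and invariant under $\theta(H) \times H$. This
contradicts the existence of a dense orbit. Hence $H = P$.
\end{proof}

The next two lemmas concern parabolic subgroups.

\begin{lemma} \label{lemma_cross}
Let $G$ be connected and semisimple, and let $P \ne G$ be a parabolic
subgroup conjugate to its opposite. Then $P$ is not $4$-dense.
\end{lemma}

\begin{proof}
Let $\lambda$ be the sum of the roots of~$R_u(P)$. The irreducible
$G$-module of highest weight $\lambda$ is self-dual, so it has a
nondegenerate invariant bilinear form. A highest weight vector $v$
spans a $P$-stable line. We have $(v,v) = 0$, while the function
$g \mapsto (v, gv)$ is not identically zero. Put $v_i = g_iv$. Then
\[
\frac{(v_1,v_2)(v_3,v_4)}{(v_1,v_3)(v_2,v_4)}
\]
is a nonzero invariant rational function of
$(g_1P, \ldots, g_4P) \in (G/P)^4$. It vanishes at a general point with
$g_1P = g_2P$, so it is not constant.
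\end{proof}

\begin{lemma} \label{lemma_triples}
Let $G$ be $\SO(V)$ or $\Sp(V)$, of rank~$l$.

\textup{(a)} Let $2 \le a \le l-1$. If $G$ is of type $\mathsf D_l$ and
$a = l-1$, assume that $l$ is odd. Then $P(a)$ is not $3$-dense.

\textup{(b)} If $G$ is of type $\mathsf B_l$ or $\mathsf C_l$, then
$P(1,l)$ is not $3$-dense.
\end{lemma}

\begin{proof}
Take $a$ as in part~(a), or $a = l$ in part~(b). Consider the triples
$(F_1,F_2,F_3)$ of isotropic subspaces of dimension~$a$ such that
$V = F_1 \oplus V_0 \oplus F_2$, where $V_0 = (F_1+F_2)^\perp$, and
$F_3$ projects isomorphically onto~$F_1$. They form a dense open
$G$-stable subset of $(G/P(a))^3$. Write
\[
F_3 = \{x + u(x) + v(x) \mid x \in F_1\}
\]
with linear maps $u \colon F_1 \to V_0$ and $v \colon F_1 \to F_2$. The
map $v$ is equivalent to the bilinear form $\beta(x,x') = b(x,v(x'))$
on~$F_1$, and $\beta$ depends equivariantly on the triple. The subspace
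defined by $u$ and $\beta$ is isotropic if and only if
\begin{equation} \label{eqn_isotropic}
\begin{aligned}
\beta(x,x') - \beta(x',x) &= -b(u(x),u(x')) &&\text{for } \Sp(V),\\
\beta(x,x) &= -Q(u(x)) &&\text{for } \SO(V).
\end{aligned}
\end{equation}

(a) For $s \in \kk^\times$, take
$\beta = \left(\begin{smallmatrix} 0 & 1 \\ s & 0 \end{smallmatrix}\right)
\oplus \beta'$, with $\beta'$ of size $a-2$ chosen as follows. For
$\Sp(V)$ it is the identity matrix. For $\SO(V)$ and $a$ even it is a
nondegenerate alternating form. For $\SO(V)$ and $a$ odd it is the
direct sum of such a form and the $1 \times 1$ matrix~$(1)$.

The space $V_0$ contains a hyperbolic plane. In the last case our
assumptions give $\dim V_0 \ge 3$, so $V_0$ also contains a vector
orthogonal to this plane on which $Q$ does not vanish. Hence in all
cases there is $u$ satisfying~\eqref{eqn_isotropic}. On the resulting
triples, the invariant rational function $\tr(\beta^{-1}\beta^\top)$ is
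defined and equals $s + s^{-1}$ plus a constant. So it is not constant.

(b) Now we are also given lines $y_i \subset F_i$. Let $x$ span~$y_1$,
and let $x'$ span the projection of $y_3$ to~$F_1$. Any two nonzero
vectors of $F_1$ arise in this way. Consider the invariant expression
\[
f = \frac{\beta(x,x')^2}{\beta(x,x)\beta(x',x')}.
\]
Fix a basis $e_1, \ldots, e_l$ of $F_1$ with coordinates
$t_1, \ldots, t_l$. In type~$\mathsf C_l$, let $\beta$ be the identity
matrix. In type~$\mathsf B_l$, let $\beta$ be the triangular matrix
with $\beta(e_1,e_2) = 0$ whose quadratic form is $(t_1+t_2)^2$. Both
forms satisfy~\eqref{eqn_isotropic} for a suitable~$u$. Then $f = 1$
for $x = x' = e_1$, and $f = 0$ for $x = e_1$, $x' = e_2$. So $f$ is a
nonconstant invariant rational function on $(G/P(1,l))^3$.
\end{proof}

Finally, we need a crude bound for irreducible linear groups.

\begin{lemma} \label{lemma_large}
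Let $W$ be a vector space of dimension $w \ge 4$, and let
$R \subset \GL(W)$ be a connected irreducible subgroup of codimension
at most $w^2/5$. Then $R \supset \SL(W)$.
\end{lemma}

\begin{proof}
The group $R$ is reductive, and its center consists of scalars. So
$R' = [R,R]$ is irreducible and semisimple, and
\begin{equation} \label{eqn_large}
\dim R' \ge \tfrac45 w^2 - 1 > \tfrac12 w(w+1).
\end{equation}
If $R'$ is not almost simple, then it preserves a nontrivial tensor
decomposition of~$W$. This gives $\dim R' \le w^2/4 + 2$, contrary
to~\eqref{eqn_large}. So $R'$ is almost simple, of some rank~$l$.

The Weyl group orbit of a nonzero weight has at least $2l$ elements in
the types $\mathsf B_l$, $\mathsf C_l$, $\mathsf D_l$. It has at least
$6$, $24$, $27$, $56$, $240$ elements in the types $\mathsf G_2$,
$\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$. In each of
these cases we get $\dim R' \le w(w+1)/2$, contrary
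to~\eqref{eqn_large}.

Thus $R'$ is of type~$\mathsf A_l$, and $(l+1)^2 \ge \frac45 w^2$. This
implies $l \ge 3$ and $w < \frac32(l+1)$. The orbit of a nonzero weight
either has the form $\{d\varepsilon_1, \ldots, d\varepsilon_{l+1}\}$
with $d \in \mathbb Z$, or has at least $l(l+1)/2 \ge \frac32(l+1)$
elements. Hence the nonzero weights of $W$ form one orbit of the first
kind and have multiplicity one. Each root of $R'$ is a weight of
$\End W$, that is, a difference of two weights of~$W$. So $d = \pm 1$.
All weights of $W$ are congruent modulo the root lattice, so zero is
not a weight. Therefore $w = l+1$ and $R' = \SL(W)$.
\end{proof}

\section{Proof of the main results} \label{sect_proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop_actions}}]
In Case~1, the group $\PGL(V)$ acts simply transitively on the set of
$(N+1)$-tuples of points of $\PP(V)$ in general position. This set is
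open in $X^n$.

In Case~2, the variety $X$ is irreducible and
\[
\dim X = (q+1)(N-q-1) + rq = q(N+1) = \tfrac1n \dim \PGL(V).
\]
So it is enough to find one point of $X^n$ with trivial stabilizer.

Take a vector space $K$ of dimension $n-1$ and vectors
$u_1, \ldots, u_n \in K$, any $n-1$ of which form a basis. Let
$e_1, \ldots, e_r$ be the standard basis of~$\kk^r$. For
$i = 1, \ldots, n$ put
\[
E_i = (K \oplus \kk^r)/\kk(u_i - e_1 - \ldots - e_r),
\]
so that $\dim E_i = q+1$. Let $f_i \colon K \to E_i$ be the natural
map, and let $e_{ij} \in E_i$ be the image of~$e_j$. The vectors
$e_{i1}, \ldots, e_{ir}$ are linearly independent, and the preimage of
their span under $f_i$ is~$\kk u_i$. Moreover,
$f_i(u_i) = e_{i1} + \ldots + e_{ir}$.

If $r \ge 1$, then each $f_i$ is injective. If $r = 0$, then $n \ge 4$
and $\Ker f_i = \kk u_i$. In both cases, for each $i$ we have
$\bigcap_{j \ne i} \Ker f_j = 0$. Therefore the map
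$f = (f_1, \ldots, f_n) \colon K \to E_1 \oplus \ldots \oplus E_n$ is
injective, and each $E_i$ embeds in its cokernel. The cokernel has
dimension $n(q+1) - (n-1) = N$, and we identify it with~$V$. The tuples
$(E_i; \kk e_{i1}, \ldots, \kk e_{ir})$ now define a point of~$X^n$.

Suppose that $g \in \GL(V)$ fixes this point, and put $g_i = g|_{E_i}$.
The operator $g_1 \oplus \ldots \oplus g_n$ preserves $f(K)$. So there
is $h \in \GL(K)$ with $f_ih = g_if_i$ for all~$i$. Then $h$ preserves
each line $\kk u_i$, and hence $h$ is a scalar~$t$. Thus $g_i$ acts on
$f_i(K)$ as~$t$. The vectors $e_{ij}$ are independent eigenvectors
of~$g_i$ whose sum lies in $f_i(K)$, so $g_i$ acts on each of them
as~$t$ too. Hence $g_i = t$ for all~$i$, and $g$ is a scalar.
\end{proof}

It remains to prove the `only if' part of Theorem~\ref{thm_main}. We
split it into four propositions. The first two deal with
type~$\mathsf A$.

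\begin{proposition} \label{prop_congruence}
If an almost simple group of type $\mathsf A_{N-1}$ has a generically
sharply $n$-transitive action, then $N \equiv \pm 1 \pmod n$.
\end{proposition}

\begin{proof}
Isogenies preserve the dimensions of conjugacy classes. So
Lemma~\ref{lemma_cycle} gives an element of $\PGL_N$ of order
dividing~$n$ whose centralizer has dimension $(N^2-1)/n$. Lift it to a
matrix $C$ with $C^n = 1$. The centralizer of $C$ in $\GL_N$ has
dimension $(N^2-1)/n + 1$.

Consider the numbers
$\dim \Ker (C - \zeta)^j - \dim \Ker (C - \zeta)^{j-1}$, where
$\zeta \in \kk$ and $j \ge 1$. Their sum is~$N$, and the sum of their
squares is the dimension of the centralizer of~$C$. The number of
nonzero ones equals the degree of the minimal polynomial of~$C$, which
is at most~$n$. Adding zeros if necessary, we list them as
$m_1, \ldots, m_n$. Then
\[
\sum_{i<j} (m_i - m_j)^2 = n\sum_i m_i^2 - N^2 = n - 1.
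\]
In particular, the $m_i$ are not all equal. Let $m$ be their maximum,
and suppose that it is attained $t$ times. The left-hand side is at
least $t(n-t) \ge n-1$. Equality forces $t \in \{1, n-1\}$ and forces
the remaining $m_i$ to equal $m-1$. So
$N = n(m-1) + t \equiv \pm 1 \pmod n$.
\end{proof}

\begin{proposition} \label{prop_small}
If $N = nq+1$ with $1 \le q \le n-4$, then $\PGL_N$ has no $n$-tight
subgroups.
\end{proposition}

\begin{proof}
Assume the contrary. Let $\dim V = N$, and let $H \subset \GL(V)$ be
the identity component of the preimage of an $n$-tight subgroup. Its
codimension is $d = (N^2-1)/n = q(N+1)$. Note that $n \ge 5$ and
$N \ge 5q+1$. We shall show that any $n$ conjugates of~$H$ have a
one-parameter group of transvections in common. Then every point of the
corresponding variety $X^n$ has an infinite stabilizer, which is a
contradiction.

\textit{Step}~1: \textit{a large composition factor.} For
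$q+1 \le s \le N-q-1$ we have
\begin{equation} \label{eqn_gap}
s(N-s) \ge (q+1)(N-q-1) = d + q(n-q-3) > d.
\end{equation}
So every $H$-stable subspace of $V$ has dimension at most~$q$ or
codimension at most~$q$. Hence a composition series of $V$ has two
consecutive terms $F \subset F'$ with $\dim F \le q$ and
$\dim V/F' \le q$. Put $W = F'/F$, $w = \dim W$, and $s = N - w$.

The stabilizer of the flag $F \subset F'$ has codimension at least
$s(N-s) = sw$. Since $s \le 2q \le N-q-1$, it follows
from~\eqref{eqn_gap} that $s \le q$. In particular, $w \ge 4q+1$. The
image of $H$ in $\GL(W)$ is irreducible, and its codimension is at most
\[
d - sw < \tfrac15(w+s)^2 - sw \le \tfrac15 w^2.
\]
By Lemma~\ref{lemma_large}, this image contains $\SL(W)$.

\textit{Step}~2: \textit{generators of~$H$.} Let $M$ be the identity
component of the kernel of $H \to \GL(F) \times \GL(V/F')$. It is
normal in~$H$, of codimension at most $s^2 < w^2-1$. Therefore it maps
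onto $\PGL(W)$, and $[M,M]$ maps onto $\SL(W)$. Let $S$ be a maximal
torus of $[M,M]$. We identify $W$ with the sum of the nonzero weight
spaces of~$S$ in~$V$. Then $V = W \oplus V_0$, where
$V_0 = V^S \supset F$ and $\dim V_0 = s$. The torus $S$ is the diagonal
torus of $\SL(W)$ in some basis $e_1, \ldots, e_w$ with weights
$\varepsilon_1, \ldots, \varepsilon_w$.

The nonzero weights of $S$ in $\End V$ are
$\varepsilon_i - \varepsilon_j$, $\varepsilon_i$, and~$-\varepsilon_i$.
None of them is a positive multiple of another one. The corresponding
subgroups $\GL(V)_{(\chi)}$ are the vector groups
\[
1 + \Hom(\kk e_j, \kk e_i), \qquad 1 + \Hom(V_0, \kk e_i), \qquad
1 + \Hom(\kk e_i, V_0).
\]
The torus $S$ acts on each of them by scalars, so $H$ meets each of
them in a linear subspace. By Proposition~\ref{prop_weights}, these
intersections together with $Z_H(S)$ generate~$H$.

Elements of $H$ of the second and third kinds act trivially on $F'/F$,
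and $Z_H(S)$ acts on it diagonally. Let $H_1 \subset H \cap \SL(W)$ be
generated by the intersections of the first kind. It is normalized by
the group $D \subset \GL(W)$ of diagonal matrices, and
$DH_1 \supset \SL(W)$ by Step~1. Taking derived subgroups, we get
$H_1 = \SL(W)$. So $\SL(W) \subset H$.

Conjugation by monomial matrices now shows that there are subspaces
$A, A' \subset V_0$, independent of~$i$, such that
\[
H_{(-\varepsilon_i)} = 1 + \Hom(\kk e_i, A), \qquad
H_{(\varepsilon_i)} = 1 + \Hom(V_0/A', \kk e_i).
\]

\textit{Step}~3: \textit{transvections in~$H$.} We claim that
$1 + u \otimes \xi \in H$ whenever $u \in W \oplus A$,
$\xi \in A'^\perp$, and $\xi(u) = 0$. Such pairs $(u,\xi)$ form an
irreducible quadric, and $H$ is closed. Writing $u = u_W + u_A$ and
$\xi = \xi_W + \xi_0$ according to the decomposition
$V = W \oplus V_0$, we may therefore assume that $u_W \ne 0$ and
$\xi_W \ne 0$.

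Choose $\eta \in W^*$ not proportional to $\xi_W$ and such that
$\eta(u_W) = 1$. Conjugation by $1 - u_A \otimes \eta \in H$ replaces
$(u,\xi)$ with $(u_W, \xi + \xi(u_A)\eta)$. So we may assume that
$u \in W$, and still $\xi_W \ne 0$. Choose $v \in W$ with $\xi(v) = 1$.
Conjugation by $1 + v \otimes \xi_0 \in H$ replaces $(u,\xi)$ with
$(u,\xi_W)$. Since $1 + u \otimes \xi_W \in \SL(W)$, the claim follows.

\textit{Step}~4: \textit{a common transvection.} Both
$W \oplus A \subset V$ and $A'^\perp \subset V^*$ have codimension at
most $s \le q$. Suppose that both codimensions equal~$q$. Then $s = q$,
$A = 0$, and $A' = V_0$. By Step~2, $H \subset \GL(W) \times \GL(V_0)$,
so $d \ge 2q(N-q) > q(N+1)$, which is false. Thus one of the two
codimensions is at most $q-1$.

Now take any $g_1, \ldots, g_n \in \GL(V)$. The spaces
$\bigcap_i g_i(W \oplus A)$ and $\bigcap_i g_i(A'^\perp)$ have
dimension at least $N - nq = 1$, and one of them has dimension at least
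$n+1$. So they contain nonzero elements $u$ and $\xi$, respectively,
with $\xi(u) = 0$. By Step~3, all the elements $1 + tu \otimes \xi$
with $t \in \kk$ lie in $\bigcap_i g_iHg_i^{-1}$.
\end{proof}

\begin{proposition} \label{prop_even}
Let $G$ be an almost simple group, not of type~$\mathsf A_1$, whose
Weyl group contains~$-1$. Then $G$ has no $n$-tight subgroups for
$n \ge 2$.
\end{proposition}

\begin{proof}
Let $H$ be a connected $n$-tight subgroup. By
Proposition~\ref{prop_minus_one}, it is a proper parabolic subgroup.
Hence $2\codim_G H < \dim G$, and so $n \ne 2$. Every parabolic
subgroup of $G$ is conjugate to its opposite, so $n \le 3$ by
Lemma~\ref{lemma_cross}. Thus $n = 3$.

The groups of types $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_7$,
$\mathsf E_8$ have dimensions $14$, $52$, $133$, $248$, none of which
is divisible by~$3$. So $G$ is of type $\mathsf B_l$, $\mathsf C_l$, or
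$\mathsf D_l$ with $l$ even. By Lemma~\ref{lemma_basic}(b) we may
assume that $G$ is $\SO(V)$ or $\Sp(V)$. Lemma~\ref{lemma_triples}
leaves only the following possibilities for~$H$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $H$ & $\codim_G H$ & $\dim G - 3\codim_G H$ \\
\hline
$\mathsf B_l$, $\mathsf C_l$ & $P(1)$ & $2l-1$ & $(l-1)(2l-3)$ \\
$\mathsf B_l$, $\mathsf C_l$ & $P(l)$ & $l(l+1)/2$ & $l(l-1)/2$ \\
\hline
$\mathsf D_l$ & $P(1)$ & $2l-2$ & $(l-2)(2l-3)$ \\
$\mathsf D_l$ & $P(l)$ & $l(l-1)/2$ & $l(l+1)/2$ \\
$\mathsf D_l$ & $P(l-1)$, $P(1,l)$ & $(l-1)(l+2)/2$ & $(l-2)(l-3)/2$ \\
$\mathsf D_l$ & $P(1,l-1)$ & $(l^2+3l-6)/2$ & $(l-2)(l-9)/2$ \\
\hline
\end{tabular}
\end{center}

\noindent
The last column never vanishes, since $l \ge 2$ in the first two rows
and $l \ge 4$ is even in the others. So $H$ is not $3$-tight.
\end{proof}

\begin{proposition} \label{prop_odd}
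A group of type $\mathsf D_l$ with $l$ odd has no $n$-tight subgroups
for $n \ge 2$.
\end{proposition}

\begin{proof}
We may assume that $G = \SO(V)$ with $\dim V = 2l$ and $l \ge 5$. Let
$H$ be a connected $n$-tight subgroup, and let $P$ be minimal among the
parabolic subgroups containing it. By Corollary~\ref{crl_parabolic},
$H$ is not reductive and $P \ne G$.

Since $\dim G = l(2l-1)$ is odd, $n$ is odd. Suppose that $n \ge 5$.
The only maximal parabolic subgroups not conjugate to their opposites
are those of the form~$P(l)$. So Lemma~\ref{lemma_cross} gives
$H \subset P(l)$. But then $n\codim_G H \ge 5l(l-1)/2 > \dim G$. Hence
$n = 3$.

By Lemma~\ref{lemma_triples}(a), every nonzero $H$-stable isotropic
subspace has dimension $1$ or~$l$. So $P$ is $P(1)$, $P(l)$, or
$P(1,l)$. From $\codim_G H = l(2l-1)/3$ we find that $\codim_P H$
equals, respectively,
\begin{equation} \label{eqn_codim}
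\frac{(l-2)(2l-3)}{3}, \qquad \frac{l(l+1)}{6}, \qquad
\frac{(l-2)(l-3)}{6}.
\end{equation}
Let $L$ be a Levi subgroup of~$P$.

\textit{Step}~1: \textit{the image of $H$ in $L$ contains $[L,L]$.}
First let $P$ be the stabilizer of a maximal isotropic subspace~$F$, or
of a flag $y \subset F$ with $\dim y = 1$. Put $W = F$ or $W = F/y$,
respectively. Then $[L,L] = \SL(W)$, and $H$ acts irreducibly on $W$ by
the minimality of~$P$. By~\eqref{eqn_codim}, the image of $H$ in
$\GL(W)$ has codimension at most $(\dim W)^2/5$. So
Lemma~\ref{lemma_large} applies.

Now let $P$ be the stabilizer of an isotropic line~$y$. Take a point
$(y_1,y_2,y_3)$ of the dense orbit in $(G/P)^3$, with $y_i = g_iy$, and
let $K$ be its stabilizer. No two of these lines are orthogonal. Put
$V_0 = (y_1+y_2)^\perp$. The line $y_3$ is spanned by a vector
$x_1 + u + x_2$ with $0 \ne x_i \in y_i$ and $u \in V_0$, and
$Q(u) = -b(x_1,x_2) \ne 0$. An element of $K$ multiplies $x_1$, $u$,
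$x_2$ by one and the same scalar, whose square is~$1$. So $K^0$
fixes~$u$. Hence its action on $V_0$ commutes with the reflection
$\rho$ in~$u$. The element $\rho$ lies in
$\mathrm O(V_0) \setminus \SO(V_0)$, also when $p = 2$.

For $i = 1,2$ we identify $y_i^\perp/y_i$ with~$V_0$, and we denote by
$R_i$ the image of $g_iHg_i^{-1}$ in $\SO(V_0)$. These groups are
reductive and are conjugate in $\mathrm O(V_0)$. So $R_1$ is conjugate
in $\SO(V_0)$ to $R_2$ or to $\rho R_2\rho^{-1}$. In both cases the
$K^0$-varieties $\SO(V_0)/R_1$ and $\SO(V_0)/R_2$ are isomorphic. By
Lemma~\ref{lemma_basic}(c), $K^0$ has a dense orbit in their product.
Thus $R_1$ is $2$-dense in $\SO(V_0)$, and $R_1 = \SO(V_0)$ by
Corollary~\ref{crl_parabolic}. This completes Step~1.

\textit{Step}~2: \textit{$H$ contains $[P,P]$.} By Step~1, $[H,H]$ maps
onto $[L,L]$. After conjugating $H$ in~$P$, we may assume that $H$
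contains a maximal torus $S$ of $[L,L]$. Let $T \supset S$ be a maximal
torus of~$L$. In the standard notation for the roots
of~$\mathsf D_l$, the roots of $R_u(P)$ split into the following orbits
under the Weyl group of~$L$:
\begin{align*}
P(1) &\colon\quad \{\varepsilon_1 \pm \varepsilon_i \mid i \ge 2\};\\
P(l) &\colon\quad \{\varepsilon_i + \varepsilon_j \mid i < j\};\\
P(1,l) &\colon\quad
O_1 = \{\varepsilon_1 - \varepsilon_i \mid i \ge 2\}, \quad
O_2 = \{\varepsilon_1 + \varepsilon_i \mid i \ge 2\},\\
&\phantom{{}\colon}\quad
O_3 = \{\varepsilon_i + \varepsilon_j \mid 2 \le i < j\}.
\end{align*}
As $l \ge 5$, in each case the restrictions to $S$ of all roots of $P$
are nonzero, and none of them is a positive multiple of another one. By
Proposition~\ref{prop_weights}, $H$ is generated by a subgroup of $T$
and some root subgroups. The generators lying in $L$ generate the image
of $H$ in~$L$, so $[L,L] \subset H$. Therefore, for each orbit in the
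list, $H$ contains either all or none of its root subgroups.

If $P$ is $P(1)$ or $P(l)$, then $H \supset R_u(P)$, since $H$ is not
reductive. Let $P = P(1,l)$. If $H$ omitted~$O_1$, it would preserve
the isotropic subspace of dimension $l-1$ with weights
$\varepsilon_2, \ldots, \varepsilon_l$, which is impossible. If $H$
omitted~$O_3$, we would have $\codim_P H \ge (l-1)(l-2)/2$, contrary
to~\eqref{eqn_codim}. The root subgroups for $O_2$ are commutators of
those for $O_1$ and~$O_3$. So again $H \supset R_u(P)$.

\textit{Step}~3: \textit{the contradiction.} If $P$ is $P(1)$ or
$P(l)$, then Step~2 gives $\codim_P H \le 1$, contrary
to~\eqref{eqn_codim}.

Let $P = P(1,l)$. Take a triple of flags $y_i \subset F_i$ in the dense
orbit of $(G/P)^3$, and let $K$ be its stabilizer. Let
$\{i,j,k\} = \{1,2,3\}$. The subspaces $F_i$ and $F_j$ belong to the
same family and $l$ is odd, so $z_k = F_i \cap F_j$ is a line. The
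triple being general, we have $b(y_i,y_j) \ne 0$ and
$b(z_k,y_k) \ne 0$.

Let $\chi_i$ be the character of $K^0$ on~$y_i$. Then
$\chi_i\chi_j = 1$ for all $i \ne j$, so $\chi_i^2 = 1$, and
$\chi_i = 1$ since $K^0$ is connected. Hence $K^0$ acts trivially on
each~$z_k$ as well. Let $\delta_i$ be the determinant of the action of
$K^0$ on~$F_i$. The form $b$ makes $F_i/z_k$ dual to $F_j/z_k$. So
$\delta_i\delta_j = 1$ for all $i \ne j$, and again $\delta_i = 1$.

Thus $K^0$ lies in the derived subgroup of the stabilizer of each of
the three flags. By Step~2, it acts trivially on the fiber of
$(G/H)^3 \to (G/P)^3$ over our triple. By~\eqref{eqn_codim}, this fiber
has positive dimension. This contradicts Lemma~\ref{lemma_basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}}]
The `if' part follows from Proposition~\ref{prop_actions}. Conversely,
let an almost simple group $G$ act generically sharply
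$n$-transitively. Then $G$ has a connected $n$-tight subgroup~$H$. By
Propositions~\ref{prop_even} and~\ref{prop_odd}, $G$ is of type
$\mathsf A$ or~$\mathsf E_6$.

Suppose that $G$ is of type~$\mathsf E_6$. By
Corollary~\ref{crl_parabolic}, $H$ lies in a proper parabolic subgroup,
so $\codim_G H \ge 16$. Since $n\codim_G H = 78$, we get
$n \in \{2,3\}$. By Lemma~\ref{lemma_cycle}, the adjoint group then
contains an element of order~$n$ whose centralizer has dimension
$78/n$. This contradicts Proposition~\ref{prop_E6}.

So $G$ is of type $\mathsf A_{N-1}$. By
Proposition~\ref{prop_congruence}, $N \equiv \pm 1 \pmod n$. If
$N = nq+1$, then Lemma~\ref{lemma_basic}(b) and
Proposition~\ref{prop_small} give $q \ge n-3$, that is,
$N \ge n^2 - 3n + 1$.
\end{proof}

\end{document}
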